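\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\id}{\mathrm{id}}
\def\ti{\tilde}

\title{Word length and recurrence in group actions on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

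\begin{abstract}
Let $S$ be a closed oriented surface of genus at least two and let $f$ belong to a finitely generated group of $C^1$ diffeomorphisms of $S$ isotopic to the identity. Franks and Handel proved that if the word length $|f^n|$ grows sublinearly, then all $f$-invariant probability measures are supported on $\Fix(f)$. Our main result is an inequality for individual orbits that contains this theorem: an orbit segment of length $n$ meets a given compact set disjoint from $\Fix(f)$ at most $C\max_{k\le n}|f^k|$ times.

For groups of bi-Lipschitz homeomorphisms we prove the same inequality with word length squared, and we show that the conclusion of Franks and Handel holds whenever $\liminf |f^n|/\sqrt n=0$. Examples show that all three bounds have the optimal order. The results also hold on $T^2$ and $S^2$ under the usual assumptions on fixed points.
\end{abstract}

\section{Introduction and Notation}

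Throughout, $S$ is a closed connected oriented surface with a metric of constant curvature. We write $\Homeo(S)_0$ for the group of homeomorphisms isotopic to the identity, $\Lip(S)_0$ for its subgroup of bi-Lipschitz elements, and $\Diff(S)_0$ for the identity component of the group of $C^1$ diffeomorphisms. The fixed point set of $f$ is $\Fix(f)$.

\begin{defn}
Let $G$ be a group with a finite generating set and word length $|\cdot|$. For $f\in G$ put
\[
\|f\|_n=\max_{1\le k\le n}|f^k| .
\]
An element $f$ of infinite order is {\em distorted} if $\liminf |f^n|/n=0$. For a homeomorphism $f$ of $S$ and a set $K\subset S$, the {\em visit function} is
\[
V_K(n)=\max_{x\in S}\ \#\{0\le k<n : f^k(x)\in K\}.
\]
We say that $f$ has {\em enough fixed points} if $S$ has genus at least two, if $S=T^2$ and $\Fix(f)\neq\emptyset$, or if $S=S^2$ and $f$ fixes at least three points.
\end{defn}

Polterovich \cite{P} showed that groups of Hamiltonian diffeomorphisms of higher genus surfaces have no distorted elements. Franks and Handel \cite[Theorem 1.3]{FH} removed the area form from this statement. They proved that if $f$ is distorted in a finitely generated subgroup of $\Diff(S)_0$, and $f^q$ is its first iterate with enough fixed points, then every $f$-invariant probability measure is supported on $\Fix(f^q)$.

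Parkhe \cite{Pa} extended this theorem to surfaces with boundary, and Wang \cite{W} gave a different approach for measures of full support. Other criteria for an element to be undistorted, in terms of invariant measures or periodic orbits, can be found in \cite{GK} and \cite{Br}. Some regularity is needed, since distorted elements abound in $\Homeo(S)_0$ by work of Calegari and Freedman \cite{CF} and of Militon \cite{Mi}.

For $q=1$, the theorem of Franks and Handel amounts to the estimate $V_K(n)=o(n)$ for compact sets $K$ disjoint from $\Fix(f)$. It gives no rate, however strong the distortion. Our main theorem supplies the rate and determines what survives when the generators are only bi-Lipschitz.

\begin{thm}\label{main}
Let $G$ be a finitely generated subgroup of $\Lip(S)_0$, let $f\in G$ have enough fixed points, and let $K\subset S\setminus\Fix(f)$ be compact. There are constants $C,c>0$ such that the following hold for all $n\ge1$.
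\begin{enumerate}
\item If $G\subset\Diff(S)_0$, then $V_K(n)\le C\,\|f\|_n$.
\item In general, $V_K(n)\le C\,\|f\|_n^2$.
\item If $f$ preserves a Borel probability measure $\mu$ with $\supp(\mu)\not\subset\Fix(f)$, then $|f^n|\ge c\sqrt n$.
\end{enumerate}
\end{thm}

The constants may depend on $f$, on $K$ and on the generators. The group $G$ is not assumed to preserve any measure.

\begin{remark}\label{rem: FH}
Item (1) implies the theorem of Franks and Handel. By subadditivity, $|f^n|/n$ converges to its infimum. Hence a distorted element, and each of its iterates, satisfies $\|f\|_n=o(n)$. On the other hand $n\mu(K)\le V_K(n)$ for every invariant probability measure $\mu$. Applying (1) to $f^q$ shows that $\mu$ vanishes on all compact sets disjoint from $\Fix(f^q)$. In the same way, (3) gives their conclusion in $\Lip(S)_0$ whenever $\liminf|f^n|/\sqrt n=0$.

The assumption on fixed points cannot be dropped, as rotations and translations of finite order show. For examples of infinite order see \cite{CF}.
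\end{remark}

In the last section we deduce two corollaries.

\begin{cor}\label{cor: rates}
Let $f\in\Diff(S)_0$ have enough fixed points and let $K\subset S\setminus\Fix(f)$ be compact. If $gfg^{-1}=f^k$ for some $g\in\Diff(S)_0$ and $k\ge2$, then $V_K(n)=O(\log n)$. If $f=[g,h]$, where $g,h\in\Diff(S)_0$ commute with $f$, then $V_K(n)=O(\sqrt n)$.
\end{cor}

\begin{cor}\label{cor: lattice}
Let $\Lambda$ be a non-uniform irreducible lattice in a connected semisimple Lie group with finite center, no compact factors and real rank at least two. Suppose that $S$ has genus at least two and that $\Lambda$ acts on $S$ by bi-Lipschitz homeomorphisms preserving a Borel probability measure $\mu$. Then a finite index subgroup of $\Lambda$ fixes every point of $\supp(\mu)$.
\end{cor}

The proof of Theorem~\ref{main} has two parts. Word length bounds both the displacement of an orbit in the universal cover and the number of its returns to a single lift of a small disk (Section~\ref{s: winding}). In positive genus an orbit might still visit many lifts many times each. The main step, in Section~\ref{s: walls}, shows that the total number of visits is bounded by a multiple of the {\em sum} of these two quantities. That step is purely topological. It uses Le Calvez's transverse foliations \cite{LC} and the forcing theory of Le Calvez and Tal \cite{LT1,LT2}, and it does not use the results of \cite{FH}.

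We end the introduction with two examples. The first shows that the exponents in (2) and (3) are optimal, so that the theorem of Franks and Handel is false as stated in $\Lip(S)_0$. It combines the logarithmic spiral map (see \cite{FHe}), a commutator like the one in Calegari's Heisenberg example in \cite{FH}, and the standard generators of Thompson's group.

\begin{ex}\label{ex: sqrt}
On every $S$ there is an area preserving $C^\infty$ diffeomorphism $f\ne\id$, supported in a disk, such that $|f^n|=O(\sqrt n)$ in a subgroup of $\Lip(S)_0$ with four generators. After adding one quasiconformal generator, $|f^n|=O(\log n)$.
\end{ex}

\begin{proof}
Embed the unit disk in $S$ so that the area form is a constant multiple of Lebesgue measure, and write $z=e^{-t+2\pi i\theta}$ with $t\ge0$. Consider the maps
\[
\tau_\varphi(\theta,t)=(\theta+\varphi(t),t),\qquad \rho_a(\theta,t)=(\theta,a(t)),
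\]
extended by the identity. Here $\varphi$ is Lipschitz with $\varphi(0)=0$, and $a$ is a bi-Lipschitz homeomorphism of $[0,\infty)$ with $a-\id$ bounded. The Euclidean metric is $e^{-t}$ times a flat metric on the cylinder, so these maps lie in $\Lip(S)_0$. They satisfy $\rho_a^{-1}\tau_\varphi\rho_a=\tau_{\varphi\circ a}$.

For $j\ge 0$ let $a_j$ be the identity on $[0,j]$, have slope $2$ on $[j,j+1]$, and equal $t+1$ afterwards. Then $a_{j+1}=a_0a_ja_0^{-1}$ for $j\ge1$. Hence
\[
d_m:=a_0a_1\cdots a_{m-1}=a_0(a_1a_0)^{m-1}a_0^{-(m-1)}
\]
has length at most $3m$ in $a_0,a_1$. By induction $d_m(t)=t+\min(t,m)$. It follows that $e_k:=d_{2^{k-1}}\cdots d_4d_2d_1$ has length at most $3\cdot2^k$ and that
\[
e_k(t)=t+(2^k-1)\varphi_0(t),\qquad\text{where }\varphi_0(t)=\min(t,1).
\]
With $\sigma=\tau_{\id}$ and $h=\tau_{\varphi_0}$ we obtain
\[
h^{j(2^k-1)}=\rho_{e_k}^{-1}\,\sigma^j\,\rho_{e_k}\,\sigma^{-j}.
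\]
In particular $h$ lies in the group generated by $\sigma$, $\rho_{a_0}$ and $\rho_{a_1}$. Given $n$, choose $k$ with $\sqrt n\le2^k-1\le2\sqrt n+1$ and divide $n$ by $2^k-1$ with remainder. This gives $|h^n|=O(\sqrt n)$.

Now let $\varphi\ne0$ be smooth and supported in $(0,1)$, with $|\varphi'|<1$. Put $a=\id+\varphi$ and $f=\tau_\varphi$. Since $\varphi_0\circ a-\varphi_0=\varphi$, we have $f^n=\rho_a^{-1}h^n\rho_ah^{-n}$, which proves the first assertion.

The quasiconformal map $\rho(\theta,t)=(\theta,2t)$ satisfies $\rho^{-1}\sigma\rho=\sigma^2$. Once it is added, $\sigma^n$ has length $O(\log n)$. So do $h^n=\rho_{a_0}^{-1}\sigma^n\rho_{a_0}\sigma^{-n}$ and $f^n$.
\end{proof}

The second example shows that (1) is optimal even for exponentially distorted elements, and that limit sets of orbits need not lie in $\Fix(f)$.

\begin{ex}\label{ex: log}
On every $S$ there are $C^\infty$ diffeomorphisms $f$ and $g$ supported in a disk, with $gfg^{-1}=f^2$, and a compact set $K$ disjoint from $\Fix(f)$, such that $V_K(n)$ and $\|f\|_n$ both have the order of $\log n$.
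\end{ex}

\begin{proof}
Choose $k>1$ with $2\pi/\sqrt{4k^2-1}=\log2$. A primitive $\psi$ of $1/(1-u+k^2u^2)$ then defines a diffeomorphism from $\R\mathbb P^1$ to $\R/(\log2)\Z$. On $\R\mathbb P^1\times\R$ let
\[
X=(1+k^2x^2y^2)\,\partial_x-y^2\,\partial_y,\qquad g(x,y)=(2x,y/2).
\]
The field $X$ is smooth at $x=\infty$. On each of the halves $y>0$ and $y<0$ use the coordinates $t=1/y$ and $\theta=\psi(xy)-\log|t|$. In these coordinates $X=\partial_t$ and $g(\theta,t)=(\theta,2t)$. Enlarge each half by letting $t$ range over all of $\R$. The result is an open annulus on which $X$ is complete, and its time one map $f$ satisfies $gfg^{-1}=f^2$.

Compactify both ends by circles, using the coordinate $1/\log\log|t|$. Along these circles $f$ and $g$ are infinitely tangent to the identity. We may therefore embed the annulus in a disk in $S$ and extend both maps by the identity.

The relation gives $\|f\|_n=O(\log n)$. The set $K=\{|x|\le1,\ |y|\le1/k\}$ contains no fixed point of $f$. The flow line starting at a point with $y=1/k$ crosses $x=0$ once each time $t$ doubles. Since $\dot x\le2$ in $K$, each crossing yields a visit to $K$ at an integer time. Thus $V_K(n)\ge\log_2n-C$. The remaining bounds follow from Theorem~\ref{main}(1).
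\end{proof}

Theorem~\ref{main} gives necessary conditions for distortion, not a characterization. We leave the following open.

\begin{ques}
Can $\|f\|_n$ be replaced by $|f^n|$ in (1) and (2)? Which conditions must be added to $V_K(n)=o(n)$ to ensure that $f$ is distorted in some finitely generated subgroup of $\Diff(S)_0$?
\end{ques}

\section{Transverse foliations}\label{s: foliations}

From now on $f\in\Homeo(S)_0$ has enough fixed points. The letter $C$ denotes constants that are independent of $n$ and of the orbit under consideration.

Given an isotopy $(f_t)$ from the identity to $f$, the {\em trajectory} of $z$ is the path $t\mapsto f_t(z)$. Trajectories of longer orbit segments are formed by concatenation. A path is {\em transverse} to an oriented topological foliation if it locally crosses every leaf from right to left.

\begin{thm}[B\'eguin--Crovisier--Le Roux \cite{BCL}, Le Calvez \cite{LC}]\label{thm: foliation}
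Given an isotopy $I_0$ from the identity to $f$, there is another such isotopy $I$ with the following properties.
\begin{enumerate}
\item The closed set $F$ of points fixed throughout $I$ contains all points fixed throughout $I_0$.
\item No fixed point of $f$ in $M=S\setminus F$ has a trajectory that is contractible in $M$.
\item There is an oriented foliation $\cF$ of $M$ such that each trajectory in $M$ is homotopic in $M$, relative to its endpoints, to a transverse path.
\end{enumerate}
\end{thm}

A foliation as in (3) is said to be {\em transverse to $I$}, and the paths in (3) are {\em transverse trajectories}. By composing $I_0$ with a path of translations or M\"obius transformations, we arrange that $F$ is nonempty if $S=T^2$ and has at least three points if $S=S^2$. In higher genus $F\ne\emptyset$ because $S$ carries no nonsingular foliation. We fix $I$ for the rest of the paper.

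Let $\hat M$ be the universal cover of $M$, taken component by component, and let $\hat f$ be the lift of $f$ determined by $I$. Each leaf in $\hat M$ is a properly embedded line, and a transverse path meets it at most once.

\begin{defn}
A transverse path is {\em admissible} if, for a lift to $\hat M$, some orbit of $\hat f$ passes from the right of its initial leaf to the left of its terminal leaf. Two transverse paths {\em cross} if they have subpaths with lifts to $\hat M$ such that neither lift meets the leaves through the endpoints of the other, and the algebraic intersection number of the lifts is not zero.
\end{defn}

Our admissible paths are the subpaths of the admissible paths of \cite{LT1}. If two paths cross, then the two lifts meet on some leaf, and their initial leaves and terminal leaves lie in opposite orders relative to it. So they intersect $\cF$-transversally in the sense of \cite{LT1}. We need two results, which hold for every foliation transverse to $I$.

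\begin{thm}[Le Calvez--Tal]\label{thm: forcing}
\
\begin{enumerate}
\item {\rm\cite[Proposition 20]{LT1}} If $\alpha_1\alpha_2\alpha_3$ and $\beta_1\beta_2\beta_3$ are admissible and $\alpha_2$ crosses $\beta_2$, then some admissible path begins with $\alpha_1$ and ends with $\beta_3$.
\item {\rm\cite[Theorem M]{LT2}} If an admissible path crosses itself, then $f$ has a periodic point in $M$.
\end{enumerate}
\end{thm}

Fix $z_0\in M$. Let $\lambda$ be its leaf and let $\lambda^+$ and $\lambda^-$ be the forward and backward half-leaves. Let $W$ be the union of the transverse loops through $z_0$. Transverse loops can be perturbed and can be pushed along leaves. Hence $W$, if not empty, is open, connected and a union of leaves. The next lemma adapts the classical closing argument for flows on surfaces.

\begin{lemma}\label{lem: closing}
The foliation can be chosen so that either $\lambda$ is closed, or each of $\lambda^+$ and $\lambda^-$ has its limit set disjoint from $W$ or spirals onto a closed leaf in $W$.
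\end{lemma}

\begin{proof}
Suppose that $\lambda$ is not closed and that the limit set of $\lambda^+$ contains $y\in W$. It contains the whole leaf of $y$, so we may take $y\ne z_0$. Put a transverse loop through $y$ in general position and erase subloops. This gives a simple transverse loop $\gamma\subset W\setminus\{z_0\}$ through $y$. Choose a collar $A'=\gamma\times[-1,2]\subset W\setminus\{z_0\}$ of $\gamma=\gamma\times\{0\}$, with coordinates $(t,s)$, in which the leaves are vertical and oriented upward and $t$ increases along transverse paths. Let $A=\gamma\times[0,1]$.

We claim that for some $\varepsilon>0$ every $z\in M$ has a transverse trajectory that meets $A$ only in straight segments with $\Delta t\ge\varepsilon|\Delta s|$. Suppose first that the trajectory of $z$ misses $A'$. Then the endpoints of a lifted transverse trajectory lie in one component of the complement of the preimage of $A'$. This component is bounded by transverse lines. For each boundary line that the path meets, replace the part between the first and last meeting by a segment of that line. The new path is transverse and misses the preimage of $A$.

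The remaining points $z$ form the compact set $\bigcup_u f_u^{-1}(A')\subset M$. Each has a transverse trajectory that is polygonal near $A$. Transverse trajectories of nearby points are obtained by changing it slightly near its endpoints. The claim follows by compactness.

Let $\phi$ be a homeomorphism of $\gamma$ that moves points less than $\varepsilon$. Replace the leaves in $A$ by the segments from $(t,0)$ to $(\phi(t),1)$. By the claim, the new foliation is transverse to $I$. For both foliations any point of $A$ can be joined to any other by a transverse path in $A$, so $W$ is unchanged.

Let $J\subset\gamma$ be an open arc about $y$ of length less than $\varepsilon$. Let $t_1,t_2$ be the first two points at which $\lambda^+$ meets $J$, and let $J'\subset J$ be a compact arc containing both in its interior. If $E$ is a small closed interval centered at $t_1$, then the leaves starting in $E\times\{1\}$ first return to $J'\times\{0\}$ by an increasing continuous map $h$, with $h(t_1)=t_2$ and $t_1\notin h(E)$. Choose $\phi$ supported in $J'$ so that $\phi(h(t))=(t+t_1)/2$ for $t\in E$ and $\phi(t_1)\in E$. The new leaf $c_+$ through $(t_1,1)$ is closed and attracting on both sides, and the new $\lambda^+$ spirals onto it.

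Thus we may assume that $\lambda^+$ has no limit point in $W$ or spirals onto an attracting leaf $c_+$. Suppose that the limit set of $\lambda^-$ contains a leaf in $W$. This leaf cannot be the attracting leaf $c_+$, so it has a point outside the closure of $\lambda^+$. Repeat the construction at that point with the leaves reversed, taking $J\times[0,1]$ disjoint from the closure of $\lambda^+$.
\end{proof}

With each $z_0$ we use a foliation given by this lemma. Consider the transverse trajectories from $f^{-1}(z_0)$ to $z_0$ and from $z_0$ to $f(z_0)$. For $z$ near $z_0$, a small change at their outer ends turns them into transverse paths from $f^{-1}(z)$ to $z_0$ and from $z_0$ to $f(z)$. A closed embedded round disk $B\subset M$ centered at $z_0$ is {\em small} if this can be done for all $z\in B$, the new paths being homotopic in $M$ to the trajectories of $f^{-1}(z)$ and of $z$ joined to $z_0$ by a radius.

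Suppose that an orbit visits a small disk $B$ at times $n_0<\dots<n_m$, with consecutive times differing by at least two. Using the paths above at these times, we obtain a transverse trajectory from time $n_0-1$ to time $n_m+1$ that passes through $z_0$ at $m+1$ distinguished moments, called {\em marks}. The part between the first and last marks is an admissible loop
\[
\Gamma=\Gamma_1\cdots\Gamma_m,
\]
which we call a {\em marked loop} of {\em duration} $n_m-n_0$. If $m\ge1$ it lies in $W$. The part between any two marks is again a marked loop. It is homotopic in $M$ to the trajectory between the corresponding visits, closed up by two radii.

If $S\ne S^2$, let $\ti S$ be the universal cover of $S$, identified with $\CC$ or the unit disk. If $S=S^2$, let $\ti S=S$. Let $\ti f$ be the lift determined by $I$. It commutes with the covering translations and fixes the preimage $\ti F$ of $F$ pointwise. For a small disk $B$ with a lift $\ti B$, define
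\[
\ti V_B(n)=\max_{x\in\ti S}\ \#\{0\le k<n:\ti f^k(x)\in\ti B\},\qquad
D(n)=\max_{k\le n}\ \sup_{x\in\ti S}\ d(\ti f^k(x),x).
\]
The function $\ti V_B$ does not depend on the lift. A marked loop $\Gamma$ of duration at most $n$ has a lift to $\ti S$ whose endpoints are at most $D(n)+C$ apart. Writing $\wedge$ for the algebraic intersection number, we therefore have, for each fixed class $a\in H_1(S,\Z)$,
\begin{equation}\label{eq: homology}
|a\wedge\Gamma|\le C(1+D(n)).
\end{equation}

\section{Winding}\label{s: winding}

In this section $f$ lies in a finitely generated group $G\subset\Lip(S)_0$, and the generating set is symmetric. Put $\kappa=1$ if $G\subset\Diff(S)_0$ and $\kappa=2$ otherwise. The first lemma is the usual displacement estimate, as in \cite{FH}.

\begin{lemma}\label{lem: displacement}
$D(n)\le C\|f\|_n$.
\end{lemma}

\begin{proof}
Lift each generator by lifting an isotopy. These lifts move points a bounded distance, so $f^k$ has a lift that moves points at most $C|f^k|$. If $S\neq T^2$, this lift is $\ti f^k$. If $S=T^2$, it differs from $\ti f^k$ by a translation. That translation has length at most $C|f^k|$ because $\ti f$ has a fixed point.
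\end{proof}

Let $g\in\Homeo(S)_0$, and let $(\ti g_t)$ be the lift to $\ti S$ of an isotopy from the identity to $g$. If $S\ne S^2$, a {\em configuration} is a pair $\mathbf z=(z,z')$ of distinct points of $\ti S$, and $w(g;\mathbf z)$ is the total change in $\arg(\ti g_t(z')-\ti g_t(z))$. As a function of $\mathbf z$, this is a continuous branch of
\[
\arg\frac{\ti g_1(z')-\ti g_1(z)}{z'-z}.
\]
It tends to zero when $z'=-z$ leaves all compact subsets of $\ti S$, so it does not depend on the isotopy.

If $S=S^2$, a configuration is a quadruple of distinct points, and $w(g;\mathbf z)$ is the total change in the argument of their cross ratio. This does not depend on the isotopy because $\Homeo(S^2)_0$ has finite fundamental group, by Kneser's theorem. In both cases
\begin{equation}\label{eq: cocycle}
w(gh;\mathbf z)=w(g;\ti h_1(\mathbf z))+w(h;\mathbf z).
\end{equation}
That a single $C^1$ diffeomorphism has bounded winding is well known; see \cite{GG}. The logarithmic bound used below for a single bi-Lipschitz map is also classical.

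\begin{lemma}\label{lem: winding}
For each $\delta>0$ there is a constant $C$ such that $|w(g;\mathbf z)|\le C|g|^\kappa$ for all $g\in G$ and all configurations whose points are at least $\delta$ apart.
\end{lemma}

\begin{proof}
A word of length $j$ shrinks distances by a factor of at most $e^{Cj}$. By (\ref{eq: cocycle}) it therefore suffices to show that, for a generator $g$ and a configuration with least mutual distance $r$,
\begin{equation}\label{eq: generator}
|w(g;\mathbf z)|\le C\bigl(1+\log^+(1/r)\bigr)^{\kappa-1}.
\end{equation}

We begin with a local estimate. Let $h$ be a homeomorphism between open subsets of $\CC$, and let $\theta(z,z')$ be a continuous branch of $\arg\frac{h(z')-h(z)}{z'-z}$. Keep $z$ in a fixed compact set, and move $z'$ straight away from $z$ in a unit direction $v$, from distance $r$ to a small fixed distance $r_0$. If $h$ is a $C^1$ diffeomorphism, then $(h(z')-h(z))/|z'-z|$ stays close to $Dh_z(v)$, so $\theta$ changes by at most $\pi$. If $h$ is $L$-bi-Lipschitz near the compact set, then $\theta$ changes at rate at most $L^2/|z'-z|$, and so by at most $L^2\log(r_0/r)$ in all.

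Suppose that $S\ne S^2$. For a covering translation $T$, the quotient $(Tz'-Tz)/(z'-z)$ is either $1$ or a constant multiple of $(1-\bar az)^{-1}(1-\bar az')^{-1}$ with $|a|<1$. Hence applying $T$ to $\mathbf z$ changes $w(g;\mathbf z)$ by at most $2\pi$, and we may keep $z$ in a compact set. If $z'$ is far from $z$, the two trajectories are separated by a Euclidean line, so $|w|\le\pi$. The remaining configurations with $|z'-z|\ge r_0$ lie in a compact set, on which $w$ is bounded. The local estimate now gives (\ref{eq: generator}).

Suppose that $S=S^2=\CC\cup\{\infty\}$. Choose a point $u$ at a definite distance from the four points, and rotations $O,O'$ with $O(\infty)=u$ and $O'(g(u))=\infty$. Then $h=O'gO$ is isotopic to the identity through homeomorphisms fixing $\infty$. The points $z_1,\dots,z_4$ of $O^{-1}(\mathbf z)$ lie in a fixed disk in $\CC$. Rotations preserve cross ratios, so
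\[
w(g;\mathbf z)=\theta(z_1,z_3)+\theta(z_2,z_4)-\theta(z_1,z_4)-\theta(z_2,z_3).
\]
The pair $(O,O')$ ranges over a compact set. So the local estimate holds uniformly, and $\theta$ has uniformly bounded oscillation on the pairs at distance at least $r_0$ in any fixed disk. This gives (\ref{eq: generator}).
\end{proof}

The next proof uses Le Calvez's method \cite{LC} of finding fixed points linked with a transverse loop.

\begin{prop}\label{prop: returns}
Let $B$ be a small disk. If $x$ and $\ti f^k(x)$ lie in $\ti B$, with $k\ge0$, then
\[
\#\{0\le j\le k:\ti f^j(x)\in\ti B\}\le C(1+|f^k|)^\kappa .
\]
In particular $\ti V_B(n)\le C(1+\|f\|_n)^\kappa$.
\end{prop}

\begin{proof}
Let $V$ be the number of visits. We may assume that $V\ge3$. Using the first visit, the last visit and alternate visits in between, we form a marked loop with $m\ge(V-2)/2$. It lifts to a transverse loop $\Gamma$ in $\ti S$ that passes at least $m$ times through the center of $\ti B$.

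Let $\Sigma$ be the sphere $\ti S\cup\{\infty\}$, or $S$ itself if $S=S^2$. The lifted foliation has singular set $\ti F\cup\{\infty\}$ in the first case and $F$ in the second. Let $\ti\lambda$ be the leaf through the center of $\ti B$. It is not closed, since a transverse loop on a sphere cannot meet a closed leaf.

By the Poincar\'e--Bendixson theorem, the $\omega$-limit set of $\ti\lambda$ contains a singular point or is a closed leaf. In the first case let $q$ be such a point. In the second let $q$ be a singular point in the disk that is bounded by this leaf and does not contain $\ti\lambda$. Choose $p$ in the same way from the $\alpha$-limit set. These points do not depend on $x$ or $k$.

After a small perturbation, $\Gamma$ has finitely many complementary components and still crosses $\ti\lambda$ at least $m$ times. The winding number of $\Gamma$, defined on $\Sigma\setminus\Gamma$ up to an additive constant, is then bounded. Along $\ti\lambda$ it changes by one at each crossing, always in the same direction. So there are only finitely many crossings, and the limit sets of $\ti\lambda$ miss $\Gamma$. It follows that the winding numbers at $p$ and $q$ differ by at least $m$.

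In $\Sigma\setminus\{p,q\}$ the loop $\Gamma$ is homotopic to the trajectory from $x$ to $\ti f^k(x)$, closed up by two radii of $\ti B$. The radii make a bounded contribution to the winding. If $S\neq S^2$, we conclude that
\[
2\pi m\le|w(f^k;x,p)|+|w(f^k;x,q)|+C,
\]
where a term involving $\infty$ is omitted. If $S=S^2$, fix a third point $r\in F$; then $2\pi m\le|w(f^k;x,r,p,q)|+C$. The points in these configurations are a definite distance apart, so Lemma~\ref{lem: winding} completes the proof.
\end{proof}

\section{Some results when $M$ has no periodic points}\label{s: walls}

In this section $S\ne S^2$ and $f$ has no periodic point in $M$. No regularity is assumed. By Theorem~\ref{thm: forcing}(2), no admissible path crosses itself. Fix a small disk $B$ with center $z_0$, keep the notation $\lambda$ and $W$, and put
\[
\Phi(n)=1+D(n)+\ti V_B(n).
\]
Our goal is the following.

\begin{prop}\label{prop: sum}
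$V_B(n)\le C\,\Phi(n)$.
\end{prop}

Since alternate visits can be used as marks, it suffices to show that a marked loop of duration less than $n$ has at most $C\Phi(n)$ marks. If $W$ is empty there is at most one mark. If $\lambda$ is closed, the bound follows from (\ref{eq: homology}) with $a=[\lambda]$, because all crossings of $\lambda$ have the same sign.

We therefore assume that $W\ne\emptyset$ and that $\lambda$ is not closed. Let $\cC$ be the union of the closed leaves in $W$ onto which $\lambda$ spirals. There are at most two of them, and they do not separate $S$ since they meet transverse loops. By Lemma~\ref{lem: closing}, each of the two limit sets of $\lambda$ in $S$ is a component of $\cC$ or a continuum disjoint from $W$.

We first set up a coding of transverse paths. Let $Z\subset S$ be a nonempty compact set with finitely many components, such that $Z\cap M$ is a union of leaves. Let $Y$ be a component of $S\setminus Z$. By duality $Y$ has finitely generated homology, so it has finite type. Let $\cL$ be a finite union of leaves, each of which is a properly embedded line or an essential closed curve in $Y$. We call $(Y,\cL)$ a {\em wall system}.

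The lifts of these leaves to the universal cover $\ti Y$ are the {\em walls}. A wall $\ell$ separates $\ti Y$ into an open right side $R(\ell)$ and an open left side $L(\ell)$, and a transverse path meets it at most once. Two pairs of walls are {\em linked} if the four walls are distinct, none separates two of the others, and the pairs alternate in the resulting cyclic order.

\begin{remark}\label{rem: linked}
Two transverse paths cross if they have lifts to $\ti Y$ that join linked pairs of walls. Indeed, each lift misses the end walls of the other, and their intersection number is $\pm1$. This number is a sum of intersection numbers of lifts to the universal cover of a component of $Y\cap M$, so one of these is not zero. That cover is a subset of $\hat M$, because a connected open union of leaves in $\hat M$ is simply connected.
\end{remark}

An {\em $\cL$-arc} is a transverse path in $Y$ that meets $\cL$ exactly in its two endpoints. Its {\em type} is the ordered pair of walls joined by a lift, taken up to covering translations. A type is {\em repeated} if some admissible path contains two $\cL$-arcs of that type.

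\begin{lemma}\label{lem: types}
For each wall system there is an integer $d$ such that the $\cL$-arcs in any one admissible path have at most $d$ types, and there are at most $d$ repeated types altogether.
\end{lemma}

\begin{proof}
Consider a finite family of types such that no two pairs of walls representing them are linked. Cut $Y$ along $\cL$. By the standard criterion in the universal cover, the types are realized by disjoint simple arcs in the cut surface. These arcs are essential and pairwise non-homotopic, where endpoints may slide along the boundary. As the surface has finite type, their number is bounded by some $d$.

The types in one admissible path form such a family by Remark~\ref{rem: linked}. Now suppose that repeated types $e$ and $e'$ have linked representatives. Then every arc of type $e$ crosses every arc of type $e'$. Choose an admissible path with two arcs of type $e$ and another with two arcs of type $e'$. Apply Theorem~\ref{thm: forcing}(1) to the second arc of type $e$ and the first arc of type $e'$. The resulting admissible path contains the first arc of type $e$ and the second arc of type $e'$. So it crosses itself, which is impossible.
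\end{proof}

The two orders and the intersection formula in the next proof are borrowed from the theory of interval exchanges; compare the order condition of \cite{FZ}.

\begin{lemma}\label{lem: block}
A marked loop of duration less than $n$ that misses $\cC$ has at most $C\Phi(n)$ marks.
\end{lemma}

\begin{proof}
Let $Z$ be the union of the two limit sets of $\lambda$, and let $Y$ be the component of $S\setminus Z$ containing $\lambda$. Then $(Y,\lambda)$ is a wall system, and the loop is a concatenation of finitely many $\lambda$-arcs in $Y$. By Lemma~\ref{lem: types}, at most $d$ of these have a type that is not repeated. Deleting the subloops between consecutive marks that contain them leaves at most $d+1$ marked loops. It is therefore enough to treat a marked loop $\Gamma=\Gamma_1\cdots\Gamma_m$ all of whose types belong to the fixed finite set of repeated types.

Fix a wall $\ti\lambda$. Each type is represented by $(\ti\lambda,a\ti\lambda)$ for a unique $a\in\pi_1(Y,z_0)$. We regard $\Gamma$ as a word in these letters $a$, and consider only the letters that occur in it. The walls $a\ti\lambda$ all bound the complementary region adjacent to $\ti\lambda$ on the left. The direction of $\ti\lambda$ orders them linearly, and this gives an order $<_+$ on the letters. The walls $a^{-1}\ti\lambda$, on the right, give a second order $<_-$. We use two facts about these orders.

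First, if $xy$ and $x'y'$ are two-letter subwords of $\Gamma$, then
\begin{equation}\label{eq: order}
x<_-x'\quad\Longrightarrow\quad y\le_+y'.
\end{equation}
Otherwise the pairs $(x^{-1}\ti\lambda,y\ti\lambda)$ and $(x'^{-1}\ti\lambda,y'\ti\lambda)$ would be linked, and $\Gamma$ would cross itself.

Second, let $s_\pm(a,e)$ be $1$, $0$ or $-1$ according as $a>_\pm e$, $a=e$ or $a<_\pm e$. Realize two letters by disjoint arcs and close them up along $\lambda$. The resulting loops cross once if the arcs leave $\lambda$ and arrive at $\lambda$ in opposite orders, and otherwise they can be made disjoint. With the appropriate sign convention for $\wedge$, this says that
\begin{equation}\label{eq: form}
a\wedge e=\tfrac12\bigl(s_+(a,e)-s_-(a,e)\bigr).
\end{equation}

Choose a letter $b$ that is the first letter of at least $m/d$ of the $\Gamma_i$. Suppose that some letter $a$ lies on opposite sides of $b$ in the two orders, say $a>_+b$ and $a<_-b$; the other case differs only in sign. By (\ref{eq: form}), $a\wedge e-b\wedge e$ is nonnegative for every letter $e$, and it equals $1$ for $e=b$. Summing over the word and using (\ref{eq: homology}) gives
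\[
m/d\le a\wedge\Gamma-b\wedge\Gamma\le C(1+D(n)).
\]
The constant is uniform because $a$ and $b$ come from a fixed finite set.

Suppose instead that each letter lies on the same side of $b$ in both orders. Let $E$ be either $\{a:a<b\}$ or $\{a:a\le b\}$, which is an initial segment for both orders. By (\ref{eq: order}), the word cannot pass both from $E$ to its complement and from the complement to $E$. So the positions occupied by $E$ form an initial or terminal interval of the word. Applying this to both choices of $E$, we see that the occurrences of $b$ are consecutive.

Consider the marks at which an occurrence of $b$ begins. There are at least $m/d$ of them, and the loop between any two is a power of $b$. If $b$ is trivial in $\pi_1(S)$, the corresponding visits lift to visits to one lift of $B$, so $m/d\le\ti V_B(n)$. If $b$ is not trivial, then $b^j$ moves each point of $\ti S$ at least $j$ times the length of a shortest closed geodesic. Taking the first and last of these marks gives $m/d-1\le C(1+D(n))$.
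\end{proof}

If $\cC$ is empty, this proves Proposition~\ref{prop: sum}, so assume that it is not. The remaining danger is that an orbit crosses $\cC$ many times and makes many visits between each crossing and the next. Homotopy classes alone do not exclude this. An orbit could run parallel to a closed leaf for a long time, cross it, and run back on the other side. The next lemma rules out such excursions.

Fix $p_0\in F$ and give $N=S\setminus\{p_0\}$ a complete hyperbolic structure. Then $(N,\cC)$ is a wall system. The stabilizer of each wall is generated by a hyperbolic isometry, whose fixed points on the circle at infinity are the endpoints of the wall. Call two walls {\em parallel} if they have the same stabilizer. Walls that are not parallel have no endpoint in common, and distinct lifts of the same curve are never parallel.

Let $\check f$ be the lift of $f$ to $\ti N$ determined by $I$. For a wall $\ell$ put
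\[
A^+(\ell)=\bigcup_{k\ge0}\check f^{\,k}(R(\ell)),\qquad
A^-(\ell)=\bigcup_{k\ge0}\check f^{\,-k}(L(\ell)).
\]
Orbits cross walls only from right to left, so both unions are increasing. Hence $A^+(\ell)$ is open, connected and invariant, and $A^+(\ell)\cap A^+(\ell')=\emptyset$ whenever $R(\ell)\cap R(\ell')=\emptyset$. The corresponding statements hold for $A^-$.

\begin{lemma}\label{lem: confine}
Let $(\ell_0,\ell_1)$ be a pair of non-parallel walls in $\ti N$ whose type occurs three times in some admissible path, and let $Q\subset\ti N$ be compact. Then $A^+(\ell_0)$ meets only finitely many translates of $Q$ by the stabilizer of $\ell_1$. Likewise $A^-(\ell_1)$ meets only finitely many translates of $Q$ by the stabilizer of $\ell_0$.
\end{lemma}

\begin{proof}
The two statements are exchanged by reversing time, so we prove the first. Let $T$ generate the stabilizer of $\ell_1$. A lift of the admissible path meets, in this order, walls
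\[
\ell_0,\quad\ell_1,\quad U\ell_0,\quad U\ell_1,\quad\ell_2=U'\ell_1,
\]
where $U$ and $U'$ are covering translations and possibly $U\ell_0=\ell_1$. The wall $\ell_0$ lies to the right of $\ell_1$, while $\ell_2$ and $U^{-1}\ell_2$ lie to its left. None of these three is parallel to $\ell_1$. Their images under $T^j$ therefore converge to the endpoints of $\ell_1$ as $j\to\pm\infty$. The sets $T^jR(\ell_0)$ are pairwise disjoint, and hence so are the sets $T^jA^+(\ell_0)$.

We claim that $A^+(\ell_0)$ misses $T^jL(\ell_2)$ when $|j|$ is large. If it does not, then some admissible path $\delta$ has a lift from $\ell_0$ to $T^j\ell_2$. This lift must meet $\ell_1$ and $T^jU\ell_0$, so it has a subpath from $T^jU\ell_0$ to $T^j\ell_2$. Let $s=\pm1$ be the sign of $j$. Translating this subpath by $T^sU^{-1}T^{-j}$ gives a path from $T^s\ell_0$ to $T^sU^{-1}\ell_2$. On the right of $\ell_1$, the wall $T^s\ell_0$ is nearer than $\ell_0$ to the attracting point of $T^s$. On the left, $T^j\ell_2$ is nearer to that point than $T^sU^{-1}\ell_2$ once $|j|$ is large. So the pairs
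\[
(\ell_0,\ T^j\ell_2)\qquad\text{and}\qquad(T^s\ell_0,\ T^sU^{-1}\ell_2)
\]
are linked, and $\delta$ crosses itself. This proves the claim.

By admissibility, $A^+(\ell_0)$ meets $L(\ell_2)$. Hence $A^+(\ell_0)\cup L(\ell_2)$ contains a properly embedded line $\xi$ whose two endpoints at infinity lie strictly on opposite sides of $\ell_1$. For large $j$, the lines $T^j\xi$ and $T^{-j}\xi$ miss $A^+(\ell_0)$, and they separate neighborhoods of the two endpoints of $\ell_1$ from $R(\ell_0)$. Being connected, $A^+(\ell_0)$ misses these neighborhoods. They contain all but finitely many of the sets $T^iQ$.
\end{proof}

\begin{lemma}\label{lem: passages}
There is a constant $C$ such that, in any marked loop, all but at most $C$ of the $\cC$-arcs contain at most $C$ marks.
\end{lemma}

\begin{proof}
Let $Z$ consist of $p_0$ and the limit set of $\lambda$ that is disjoint from $W$, if there is one. Let $Y\subset N$ be the component of $S\setminus Z$ containing $W$, and use the wall system $(Y,\cC)$. Call a type {\em frequent} if it occurs three times in some admissible path. By Lemma~\ref{lem: types} there are finitely many frequent types, and a marked loop has at most $2d$ arcs of other types. It therefore suffices to bound the number of marks on an arc $\beta$ of frequent type that is immediately preceded by an arc of frequent type.

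Lift $\beta$ to a path $\ti\beta$ in $\ti Y$ from $\ell$ to $\ell'$, with $(\ell,\ell')$ taken from a fixed finite list. Let $T$ and $T'$ generate the stabilizers of $\ell$ and $\ell'$. Each end of $\lambda$ either leaves all compact subsets of $Y$ or spirals onto an essential closed curve. So the lifts of $\lambda$ to $\ti Y$ are properly embedded lines. The path $\ti\beta$ meets exactly those that separate $\ell$ from $\ell'$, and it meets each of them once.

All these lifts meet one fixed compact path from $\ell$ to $\ell'$ whose interior misses the walls. In $Y$ the leaf $\lambda$ accumulates only on $\cC$, and near $\cC$ it consists of its spiraling ends. Hence all but finitely many of these lifts spiral onto $\ell$ or $\ell'$. The lifts that spiral onto a given wall fall into at most two orbits under its stabilizer, and each lift of $\lambda$ contains exactly one lift of $z_0$. It follows that the marks on $\ti\beta$ are distinct points of the set
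\[
\bigcup_{j\in\Z}T^jP\ \cup\ \bigcup_{j\in\Z}T'^jP,
\]
where $P$ is a finite set of lifts of $z_0$ depending only on $(\ell,\ell')$.

Now map $\ti Y$ to $\ti N$ by a lift of the inclusion, keeping the same names for the images. Then $T$ and $T'$ still generate the stabilizers of $\ell$ and $\ell'$. Let $Q$ be the union of the lifts of $B$ centered at points of $P$. The orbit of $\check f$ that defines the lifted marked loop crosses $\ell$ and $\ell'$, so it lies in $A^+(\ell)\cap A^-(\ell')$. It meets $T^jQ$ if there is a mark in $T^jP$, and similarly for $T'$. If $\ell$ and $\ell'$ are not parallel in $\ti N$, then Lemma~\ref{lem: confine} bounds the number of such $j$, and hence the number of marks.

If they are parallel, we may take $T'=T$. Let the preceding arc run from $\ell^-$ to $\ell$. Then $\ell^-$ is not parallel to $\ell$, since otherwise two of the three walls would be parallel lifts of the same curve. The orbit lies in $A^+(\ell^-)$. Up to powers of $T$ there are only finitely many possibilities for $\ell^-$. So Lemma~\ref{lem: confine}, applied to $(\ell^-,\ell)$, again bounds the number of $j$.
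\end{proof}

\noindent{\bf Proof of Proposition~\ref{prop: sum}}\quad
Let $\Gamma$ be a marked loop of duration less than $n$. Its crossings with a component of $\cC$ all have the same sign. By (\ref{eq: homology}), $\cC$ therefore cuts $\Gamma$ into at most $C(1+D(n))$ pieces. All pieces but the first and last are $\cC$-arcs. By Lemma~\ref{lem: passages}, all but a bounded number of the pieces contain at most $C$ marks. The marks in each remaining piece span a marked loop that misses $\cC$, so by Lemma~\ref{lem: block} there are at most $C\Phi(n)$ of them. In total $\Gamma$ has at most $C\Phi(n)$ marks.
\qed

\section{Proof of Theorem~\ref{main}}

We first show that for every compact set $K\subset S\setminus\Fix(f)$ there are small disks $B_1,\dots,B_r$ such that
\begin{equation}\label{eq: main}
V_K(n)\le C\Bigl(1+D(n)+\sum_{i=1}^r\ti V_{B_i}(n)\Bigr)\qquad\text{for all }n\ge1.
\end{equation}
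Since $K\subset M$, it is covered by finitely many small disks. If $S=S^2$, then (\ref{eq: main}) holds because $\ti V_B=V_B$. If $S\neq S^2$ and $f$ has no periodic point in $M$, it follows from Proposition~\ref{prop: sum}.

In the remaining case let $z\in M$ have period $k$, and let $B_1$ be a small disk centered at $z$. For a lift $\ti z$ we have $\ti f^k(\ti z)=T(\ti z)$ with $T$ a covering translation. If $T$ is trivial, then $\ti V_{B_1}(n)\ge n/k$. If not, then $\ti f^{jk}(\ti z)=T^j(\ti z)$, so $D(n)$ grows linearly. In both cases (\ref{eq: main}) follows from $V_K(n)\le n$.

By Lemma~\ref{lem: displacement} and Proposition~\ref{prop: returns}, the right side of (\ref{eq: main}) is at most $C(1+\|f\|_n)^\kappa$. If $K$ is not empty, then $f\ne\id$ and $\|f\|_n\ge1$. This proves (1) and (2).

For (3), choose a compact set $K\subset S\setminus\Fix(f)$ with $\mu(K)>0$, so that $V_K(n)\ge n\mu(K)$. By (\ref{eq: main}), either $D(n)$ or some $\ti V_B(n)$ is not $o(n)$. In the first case $\|f\|_n$ is not $o(n)$, by Lemma~\ref{lem: displacement}. As in Remark~\ref{rem: FH}, it follows that $\inf|f^n|/n>0$, and we are done.

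In the second case, since $\ti V_B$ is subadditive, there is an integer $q$ such that $\ti V_B(k)\ge2k/q$ for all $k$. Given $n$, choose an orbit of $\ti f$ with at least $2n$ visits to $\ti B$ at times in $[0,qn)$. At most $n$ of these times are the last in their residue class modulo $n$. So at least $n$ of them are followed by a later visit in the same class, and at least $n/q$ of those lie in a single interval $[in,(i+1)n)$. Let $j$ be the first such time in this interval, and let $j+ln$ be a later visit, with $1\le l<q$. Then $[j,j+ln]$ contains at least $n/q$ visits. Proposition~\ref{prop: returns} gives
\[
n/q\le C(1+|f^{ln}|)^2\le C(1+q|f^n|)^2 .
\]
Thus $|f^n|\ge c\sqrt n$ for large $n$. In particular $f$ has infinite order, so after decreasing $c$ the inequality holds for all $n\ge1$.
\qed

\section{Applications of the main theorem}

\noindent{\bf Proof of Corollary~\ref{cor: rates}}\quad
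If $gfg^{-1}=f^k$, then $f^{kj+r}=gf^jg^{-1}f^r$. Induction on the number of digits in base $k$ gives $\|f\|_n=O(\log n)$ in the group generated by $f$ and $g$. If $f=[g,h]$ commutes with $g$ and $h$, then $f^{j^2}=[g^j,h^j]$. Every positive integer up to $n$ is within $2\sqrt n$ of a square that is at most $n$, so $\|f\|_n=O(\sqrt n)$. In both cases Theorem~\ref{main}(1) applies.
\qed

\bigskip

\noindent{\bf Proof of Corollary~\ref{cor: lattice}}\quad
We follow the scheme of \cite{P} and \cite{FH}. The group $\Lambda$ is finitely generated. By \cite{LMR} it contains an element $u$ of infinite order with $|u^n|=O(\log n)$. By Margulis' theorem \cite{Mar}, its infinite normal subgroups have finite index.

Let $\Lambda_0$ be the normal subgroup of elements that act by homeomorphisms isotopic to the identity. The mapping class group has no distorted elements \cite{FLM}, so $\Lambda_0$ contains a positive power $v$ of $u$. Hence $\Lambda_0$ has finite index. It is therefore finitely generated, and $|v^n|=O(\log n)$ in $\Lambda_0$.

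Apply Theorem~\ref{main}(3) to the image of $\Lambda_0$ in $\Lip(S)_0$. It shows that $v$ fixes $\supp(\mu)$ pointwise. Since $\supp(\mu)$ is $\Lambda$-invariant, its pointwise stabilizer is a normal subgroup. This subgroup contains $v$, so it is infinite and has finite index.
\qed

\begin{thebibliography}{99}

\bibitem{BCL}
{\bf F.~B\'eguin, S.~Crovisier and F.~Le Roux,}
{\em Fixed point sets of isotopies on surfaces,}
J. Eur. Math. Soc. {\bf 22} (2020) 1971--2046.

\bibitem{Br}
{\bf M.~Brandenbursky,}
{\em Quasimorphisms and bounded cohomology of transformation groups of nonorientable surfaces,}
arXiv:2611.02847.

\bibitem{CF}
{\bf D.~Calegari and M.~Freedman,}
{\em Distortion in transformation groups,} with an appendix by Y.~de Cornulier,
Geom. Topol. {\bf 10} (2006) 267--293.

\bibitem{FLM}
{\bf B.~Farb, A.~Lubotzky and Y.~Minsky,}
{\em Rank-1 phenomena for mapping class groups,}
Duke Math. J. {\bf 106} (2001) 581--597.

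\bibitem{FZ}
{\bf S.~Ferenczi and L.~Zamboni,}
{\em Languages of $k$-interval exchange transformations,}
Bull. London Math. Soc. {\bf 40} (2008) 705--714.

\bibitem{FH}
{\bf J.~Franks and M.~Handel,}
{\em Distortion elements in group actions on surfaces,}
Duke Math. J. {\bf 131} (2006) 441--468.

\bibitem{FHe}
{\bf M.~Freedman and Z.-X.~He,}
{\em Factoring the logarithmic spiral,}
Invent. Math. {\bf 92} (1988) 129--138.

\bibitem{GK}
{\bf \'S.~Gal and J.~K\c{e}dra,}
{\em On distortion in groups of homeomorphisms,}
J. Mod. Dyn. {\bf 5} (2011) 609--622.

\bibitem{GG}
{\bf J.-M.~Gambaudo and \'E.~Ghys,}
{\em Enlacements asymptotiques,}
Topology {\bf 36} (1997) 1355--1379.

\bibitem{LC}
{\bf P.~Le Calvez,}
{\em Une version feuillet\'ee \'equivariante du th\'eor\`eme de translation de Brouwer,}
Publ. Math. IH\'ES {\bf 102} (2005) 1--98.

\bibitem{LT1}
{\bf P.~Le Calvez and F.~Tal,}
{\em Forcing theory for transverse trajectories of surface homeomorphisms,}
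Invent. Math. {\bf 212} (2018) 619--729.

\bibitem{LT2}
{\bf P.~Le Calvez and F.~Tal,}
{\em Topological horseshoes for surface homeomorphisms,}
Duke Math. J. {\bf 171} (2022) 2519--2626; arXiv:1803.04557.

\bibitem{LMR}
{\bf A.~Lubotzky, S.~Mozes and M.~S.~Raghunathan,}
{\em The word and Riemannian metrics on lattices of semisimple groups,}
Publ. Math. IH\'ES {\bf 91} (2000) 5--53.

\bibitem{Mar}
{\bf G.~A.~Margulis,}
{\em Discrete subgroups of semisimple Lie groups,}
Springer-Verlag, Berlin (1991).

\bibitem{Mi}
{\bf E.~Militon,}
{\em Distortion elements for surface homeomorphisms,}
Geom. Topol. {\bf 18} (2014) 521--614.

\bibitem{Pa}
{\bf K.~Parkhe,}
{\em Distortion for diffeomorphisms of surfaces with boundary,}
arXiv:1202.3536.

\bibitem{P}
{\bf L.~Polterovich,}
{\em Growth of maps, distortion in groups and symplectic geometry,}
Invent. Math. {\bf 150} (2002) 655--686.

\bibitem{W}
{\bf J.~Wang,}
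{\em Some properties of Hamiltonian homeomorphisms on closed aspherical surfaces,}
arXiv:1602.02382.

\end{thebibliography}
\end{document}
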